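\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\QED}{\hspace*{\fill}$Q.E.D.$\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title[Hermitian-symplectic fibrations]{Hermitian-symplectic fibrations and the Streets--Tian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
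We prove that a compact complex manifold tamed by a symplectic form is K\"ahler if it
fibres over a projective manifold with K\"ahler general fibre, whatever the singular fibres are.
The same holds for submersions onto K\"ahler manifolds.
It follows that the Streets--Tian conjecture is true in dimension $n$ and algebraic dimension
at least $n-2$, in particular for all threefolds with a nonconstant meromorphic function,
and that in general it reduces to algebraic dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold is K\"ahler when it has a symplectic form which is both
positive on complex lines and of type $(1,1)$. A basic problem is to decide whether
the second requirement is needed.

\begin{df}
A {\bf Hermitian-symplectic form} on a complex manifold $X$ is a closed real $2$-form
$$\Om=\rho+\om+\bar\rho ,$$
where $\rho$ has type $(2,0)$ and $\om$ is a positive $(1,1)$-form. If $X$ is compact and such a
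form exists, $X$ is said to be {\bf Hermitian-symplectic}.
\end{df}

The following was asked by Streets and Tian \cite{st}, and also by Li and Zhang \cite{lz}.

\medskip
CONJECTURE. Every Hermitian-symplectic manifold is K\"ahler.
\medskip

It is true for surfaces (\cite{lz}, \cite{st}) and is open in every dimension $n\geq 3$.
It has been confirmed for nilmanifolds with invariant complex structure \cite{efv} and for twistor
spaces \cite{ver}; for compact homogeneous quotients see the recent work \cite{cc}.
Two earlier results are closest to ours. The first one covers, in particular, the manifolds
of algebraic dimension $a(X)=n$.

\medskip
{\bf Theorem, \cite{chi14}.} {\em A Hermitian-symplectic manifold which is bimeromorphic to a
K\"ahler manifold is K\"ahler.}
\medskip

The second one is due to C. Li \cite{li}. He extended the K\"ahler criterion of Blanchard
\cite{bla} from fibre bundles to submersions, and deduced the conjecture for a class of submersions
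with K\"ahler base and fibres, which includes the isotrivial ones and the torus fibrations.
The criterion asks for a K\"ahler class on the fibres which is locally constant.
The difficulty is that $\Om$ provides a locally constant class, and also a K\"ahler class on each
fibre, but these two classes are different.

Our approach has a formal resemblance to the study of real torus bundles by Catanese and Frediani \cite{cf}.
There a real alternating tensor is fixed by the topology, and each complex structure decomposes it
into a holomorphic part and a Hermitian part. The compatibility conditions are then split along the
eigenspaces of an involution, and they collapse to a single equation.

We consider the class $u$ of $\Om$ on the $k$-dimensional fibres of a fibration. We write
$$u=\eta+\la+\bar\eta,\qquad \eta\in H^{2,0},\quad \la\in H^{1,1},$$
and call $\eta$ the {\bf holomorphic part} and $\la$ the {\bf Hermitian part} of $u$.
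The involution is now the Weil operator, which is $+1$ on $H^{1,1}$ and $-1$ on
$H^{2,0}\oplus H^{0,2}$. After splitting the condition $\nabla u=0$ and eliminating $\eta$, we are left
with one scalar equation. It says that $\log\int\la^k$ is superharmonic on the base, and is
harmonic only if $\la$ and $\eta$ are locally constant. This is an analogue of the theorem of the
fixed part \cite{sch} in which no polarization is given: the polarization is part of the conclusion.

It gives first of all the case of arbitrary submersions.

\medskip
{\bf Theorem A.} {\em Let $X$ be Hermitian-symplectic, and let $f:X\ra B$ be a holomorphic
submersion with connected fibres onto a K\"ahler manifold. If one fibre is K\"ahler, then $X$ is K\"ahler.}
\medskip

Our main result allows arbitrary singular fibres.

\medskip
{\bf Theorem B.} {\em Let $X$ be Hermitian-symplectic, and let $f:X\ra B$ be a surjective holomorphic
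map with connected fibres onto a projective manifold. If the fibre over one regular value is K\"ahler,
then $X$ is K\"ahler.}
\medskip

Applied to the algebraic reduction, it has the following two consequences.

\medskip
{\bf Theorem C.} {\em A Hermitian-symplectic manifold of dimension $n$ with $a(X)\geq n-2$ is K\"ahler.
In particular, the conjecture holds for every threefold which has a nonconstant meromorphic function.}
\medskip

{\bf Theorem D.} {\em If the conjecture is false, every counterexample of smallest dimension has
algebraic dimension zero.}
\medskip

We do not prove the full conjecture: the case $a(X)=0$, $n\geq 3$, to which Theorem D reduces it,
remains open.

The plan is as follows. Section 2 studies the Hermitian part on a single K\"ahler manifold, and shows that
the components of a degenerate fibre are again K\"ahler. Section 3 recalls the Hodge theory of
semistable families. Section 4 contains the main argument: we derive the scalar equation, prove
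Theorem A, extend the holomorphic part across the singular fibres, and conclude with Theorems B, C and D.

\section{Hermitian-symplectic manifolds: generalities}

Manifolds are connected. We keep the notation $\Om=\rho+\om+\bar\rho$, also for the restrictions of
these forms to submanifolds, and we identify a cohomology class of top degree with its integral.

Recall that $i^{p^2}\phi\wedge\bar\phi\wedge\om_1\wedge\dots\wedge\om_{k-p}\geq0$ on a $k$-dimensional
manifold, if $\phi$ has type $(p,0)$ and the $\om_j$ are semipositive $(1,1)$-forms.
Let $\Phi$ be the constant $1$, or a positive $(1,1)$-current, or $\phi\wedge\bar\phi$ with $\phi$ of type $(2,0)$.
If $\Phi\wedge\Om^r$ has top degree, only the terms $(\rho\wedge\bar\rho)^j\wedge\om^{r-2j}$ of $\Om^r$
contribute to it, and each contribution is nonnegative. Hence
\begin{equation}\label{pos}
\Phi\wedge\Om^r\geq\Phi\wedge\om^r\geq 0 .
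\end{equation}

Besides Yau's theorem \cite{yau} we use the following known facts.

\begin{enumerate}
\item[(F1)] (\cite{dp}, Corollary 0.4.) On a compact K\"ahler manifold, a real $(1,1)$-class $\alpha$ is nef if
$\int_Z\alpha\wedge\kappa^{p-1}\geq0$ for every irreducible subvariety $Z$ of dimension $p\geq1$ and
every K\"ahler form $\kappa$.

\item[(F2)] (\cite{dp}, Proposition 3.3.) Let $\alpha$ be a closed real $(1,1)$-form on a compact complex
manifold, whose restrictions to the compact K\"ahler submanifolds $D_1,\dots,D_r$ represent K\"ahler classes.
Then $\alpha+\ddb\varphi>0$ near $\bigcup D_i$ for some smooth function $\varphi$.

\item[(F3)] (\cite{lam}, Lemme 3.3.) Let $\gamma$ be a smooth real $(1,1)$-form on a compact complex
$k$-fold. If $\int\gamma\wedge\Psi\geq0$ for all positive definite $(k-1,k-1)$-forms $\Psi$ with
$\partial\bar\partial\Psi=0$, then $\gamma+\ddb\psi\geq0$ for some distribution $\psi$.

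\item[(F4)] (\cite{dp}, Theorem 0.7, and \cite{chi14}.) Let $X$ be Hermitian-symplectic. If $X$ carries a closed
current $T\geq\epsilon\om$ with $\epsilon>0$, or if it is the image of a compact K\"ahler manifold under a holomorphic
map, then $X$ is K\"ahler.
\end{enumerate}

In both cases of (F4), $X$ belongs to Fujiki's class $\mathcal C$, and Chiose's theorem applies because
$\partial\bar\partial\om=0$.

\begin{lem}\label{proj}
Let $X$ be Hermitian-symplectic and let $g:Y\ra X$ be a projective morphism from a compact complex manifold.
Then $Y$ is Hermitian-symplectic.
\end{lem}

\Proof
A relatively ample line bundle has a metric whose curvature form $\gamma$ is positive on $\ker dg$ at every
point. Since $g^*\om$ is semipositive with kernel $\ker dg$, the form $\gamma+t\,g^*\Om$ is
Hermitian-symplectic for $t\gg0$.
\QED

This applies to submanifolds, blow-ups, finite maps, and their compositions.

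The use of the Monge--Amp\`ere equation in the next lemma follows Chiose \cite{chi16} and Popovici \cite{pop}.

\begin{lem}\label{herm}
Let $Y$ be a compact K\"ahler manifold of dimension $k\geq1$, and let $u=\eta+\la+\bar\eta$ be the class of
a Hermitian-symplectic form $\Om$ on $Y$. Then:
\begin{enumerate}
\item $\la$ is a K\"ahler class;
\item $\la^k\geq\int_Y\om^k$;
\item $\la$ contains a closed current $T\geq\om/k$ with $\int_YT\wedge\om^{k-1}\leq u^k$;
\item multiplication by $u^{k-1}$ is an isomorphism $H^1(Y,\R)\ra H^{2k-1}(Y,\R)$.
\end{enumerate}
\end{lem}

\Proof
(1) Choose a K\"ahler form $\kappa_0\leq\om$. For $Z$ and $\kappa$ as in (F1), comparison of types gives
\begin{equation}\label{types}
\int_Z\la\,\kappa^{p-1}=\int_Z\Om\wedge\kappa^{p-1}=\int_Z\om\wedge\kappa^{p-1}.
\end{equation}
So $\la-[\kappa_0]$ is nef, and $\la$ is K\"ahler.

(2) By Yau's theorem there is a K\"ahler form $\alpha\in\la$ with $\alpha^k=t\,\om^k$, where
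$t=\la^k/\int\om^k$. By (\ref{types}) and the inequality of arithmetic and geometric means,
$$\la^k=\int\om\wedge\alpha^{k-1}\geq t^{-1/k}\int\alpha^k=t^{-1/k}\la^k .$$
Hence $t\geq1$.

(3) The case $k=1$ is trivial. Let $\Psi$ be as in (F3), and choose a K\"ahler form $\alpha\in\la$ with
$\alpha^k=t\,\om\wedge\Psi$, where $t=\la^k/\int\om\wedge\Psi$. If $m$ is the smallest eigenvalue of
$\alpha$ with respect to $\om$ at a point, then
$$\alpha\wedge\Psi\geq m\,\om\wedge\Psi,\qquad \om\wedge\alpha^{k-1}\geq\frac{\alpha^k}{km}=\frac{t}{km}\,\om\wedge\Psi .$$
The Cauchy--Schwarz inequality gives
$$\Big(\int\alpha\wedge\Psi\Big)\Big(\int\om\wedge\alpha^{k-1}\Big)\geq\frac tk\Big(\int\om\wedge\Psi\Big)^2
=\frac{\la^k}{k}\int\om\wedge\Psi .$$
The second factor on the left equals $\la^k$. The first does not depend on the choice of the $(1,1)$-form $\alpha$ in
$\la$, by the $\partial\bar\partial$-lemma. Thus (F3) applies to $\alpha_0-\om/k$, for any fixed K\"ahler form
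$\alpha_0\in\la$, and yields $T$.

By (\ref{pos}), $\int T\wedge\om^{k-1}\leq\la u^{k-1}$. Both $\la u^{k-1}$ and $u^k$ are linear combinations of the
nonnegative numbers $\la^{k-2j}(\eta\bar\eta)^j$, and the coefficients in the first are $(k-2j)/k$ times
those in the second. Hence $\la u^{k-1}\leq u^k$.

(4) Every nonzero real class of degree one has the form $x=\phi+\bar\phi$ with $\phi$ a holomorphic $1$-form.
For $y=i\bar\phi-i\phi$ we have $xyu^{k-1}=2\int i\phi\wedge\bar\phi\wedge\Om^{k-1}>0$ by (\ref{pos}).
Now use Poincar\'e duality.
\QED

From now on a {\bf fibration} is a surjective holomorphic map $f:X\ra B$ of compact complex manifolds
with connected fibres. We set $k=\dim X-\dim B$ and $X_b=f^{-1}(b)$, and we denote by $B^0$ the set of regular values,
which is Zariski open and hence connected.

\begin{prop}\label{limit}
Let $f:X\ra B$ be a fibration with $X$ Hermitian-symplectic and $k\geq1$. If one fibre over $B^0$ is K\"ahler,
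then all of them are. If moreover $B$ is a curve, every smooth component of multiplicity one of a
singular fibre is K\"ahler.
\end{prop}

\Proof
Being K\"ahler is an open condition on $B^0$, by the theorem of Kodaira and Spencer. It therefore suffices to prove
the following. Let $b_\nu\in B^0$ be points with K\"ahler fibres, converging to $b$. Let $D$ be the fibre $X_b$ if $b\in B^0$,
and otherwise a component of $X_b$ as in the statement. Then $D$ is K\"ahler.

Lemma \ref{herm} gives closed currents $T_\nu\geq\om/k$ on $X_{b_\nu}$, whose masses are bounded by the number
$\int_{X_{b_\nu}}\Om^k$, which does not depend on $\nu$. After passing to a subsequence, their direct images in $X$
converge weakly.

Let $D^0\subset D$ be the set of points where $f$ is a submersion. Its complement is a proper analytic subset of $D$.
Near a point of $D^0$ there are coordinates $(z,w)$ with $f=z$, and in these the $T_\nu$ are closed $(1,1)$-currents in $w$.
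Their limits define a closed current $T\geq\om/k$ on $D^0$, of finite mass. By Skoda's theorem \cite{sko}
the trivial extension of $T$ to $D$ is closed, and it still dominates $\om/k$. So $D$ is K\"ahler by (F4).
\QED

The last lemma of this section describes the class that we have to construct.

\begin{lem}\label{patch}
Let $f:X\ra B$ be a fibration with $B$ K\"ahler, and let $c$ be the class of a Hermitian-symplectic form on $X$.
Assume that every fibre is a finite union of compact K\"ahler submanifolds $D$ of dimension $k\geq 1$.
Assume that there is a class $c'\in H^2(X,\R)$ such that
\begin{enumerate}
\item the image of $c'$ in $H^2(X,\hol_X)$ is zero;
\item $(c-c')|_D\in H^{2,0}(D)\oplus H^{0,2}(D)$ for every such $D$.
\end{enumerate}
Then $X$ is K\"ahler.
\end{lem}

\Proof
Let $\gamma$ be a real form representing $c'$. By (1), $\gamma^{0,2}=\bar\partial\beta$ for a $(0,1)$-form $\beta$,
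so $\alpha=\gamma-d(\beta+\bar\beta)$ is a closed real $(1,1)$-form. By (2), $\alpha|_D$ represents the Hermitian part
of $c|_D$, which is a K\"ahler class by Lemma \ref{herm}.

By (F2) and properness there are a finite open cover $\{U_j\}$ of $B$ and functions $\varphi_j$ on $f^{-1}(U_j)$
with $\alpha+\ddb\varphi_j>0$. Let $\{\chi_j\}$ be a subordinate partition of unity, and set
$$\alpha'=\alpha+\ddb\sum_j(\chi_j\circ f)\,\varphi_j .$$
The terms involving derivatives of $\chi_j\circ f$ vanish on $\ker df$, so $\alpha'$ is positive on $\ker df$ at every point.
If $\om_B$ is a K\"ahler form on $B$, then $\alpha'+t f^*\om_B$ is a K\"ahler form for $t\gg0$.
\QED

\section{Semistable families}

In this section we recall the results needed to deal with singular fibres.

\begin{df}
A fibration $f:X\ra B$ over a curve is {\bf semistable} if its fibres are reduced normal crossing divisors with
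smooth components.
\end{df}

By the semistable reduction theorem \cite{kkms}, for every fibration $X\ra B$ over a curve there are a finite cover
$B'\ra B$ and a projective modification $X'\ra X\times_BB'$, which is an isomorphism over a Zariski open subset of $B'$,
such that $X'\ra B'$ is semistable.

Let $f$ be semistable. We write $j:B^0\ra B$ for the inclusion, and $\VV^q$ for the local system $R^qf_*\R$ on $B^0$.
Its local monodromies are unipotent. We denote by $\sE^\bullet$ the complex of relative holomorphic forms with
logarithmic poles along the singular fibres. Where $f=x_1\cdots x_r$ in coordinates $(x,w)$, the sheaf $\sE^1$ is
generated by the $dx_i/x_i$ and the $dw_l$, with the single relation $\sum dx_i/x_i=0$. Moreover $\sE^p=\Lambda^p\sE^1$.

\begin{teo}[\cite{ste}; \cite{ps}, Chapter 11]\label{steen}
Assume that all components of all fibres are K\"ahler. Then $\sV^q=R^qf_*\sE^\bullet$ is the canonical extension of
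$\VV^q\otimes\hol_{B^0}$, and its formation commutes with restriction to fibres. The sheaves $R^qf_*\sE^p$ are locally
free, and the relative Hodge to de Rham spectral sequence degenerates at $E_1$.
\end{teo}

No K\"ahler assumption on $X$ is involved here. We shall use that
$$F^2\sV^2=f_*\sE^2\quad\text{and}\quad R^qf_*\hol_X=\sV^q/F^1,$$
where the $F^p$ are subbundles. We shall also use a standard property of the canonical extension: a flat section on a
punctured disc extends holomorphically, and is determined by its value at the centre.

For a singular fibre $X_0=\bigcup D_i$, let $\tilde\Om^p$ be the sheaf of holomorphic $p$-forms on $X_0$ modulo torsion.
By \cite{fri}, Proposition 1.5, its sections are the collections of holomorphic forms on the $D_i$ which agree on
the intersections $D_i\cap D_l$, and $\tilde\Om^\bullet$ is a resolution of $\C$. Since $\sE^p$ is locally free and $X_0$ is reduced,
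there are natural maps of complexes
\begin{equation}\label{maps}
\C_{X_0}\ra\tilde\Om^\bullet\ra\sE^\bullet|_{X_0}.
\end{equation}

\begin{teo}[Deligne, Zucker; \cite{zuc}, Theorems 2.9 and 7.12]\label{zucker}
Let $\VV$ be a polarized real variation of Hodge structure of weight one on $B^0$. Assume either that $B^0=B$ is a compact
K\"ahler manifold, or that $B^0$ is the complement of a finite set in a compact curve $B$ and the local monodromies are unipotent.
Let $\sV$ be the canonical extension of $\VV\otimes\hol_{B^0}$. Then $H^1(B,j_*\VV)$ has a Hodge structure of weight two, and the natural map
$H^1(B,j_*\VV_\C)\ra H^1(B,\sV/F^1)$ is onto and vanishes on $F^1$.
\end{teo}

In a Hodge structure of weight two, $H_\C=H_\R+F^1$. Hence already the map
\begin{equation}\label{onto}
H^1(B,j_*\VV)\ra H^1(B,\sV/F^1)
\end{equation}
is onto.

We end with two consequences of Zariski's lemma, whose usual proof works with a Hermitian-symplectic class in place of
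a K\"ahler class.

\begin{lem}\label{zar}
Let $f:X\ra B$ be semistable, with $X$ Hermitian-symplectic and $k\geq1$. Then:
\begin{enumerate}
\item every global section of $R^{2k}f_*\C$ comes from $H^{2k}(X,\C)$;
\item the map of sheaves $R^1f_*\R\ra j_*\VV^1$ is onto.
\end{enumerate}
\end{lem}

\Proof
Let $c=[\Om]$. For a singular fibre $X_0=\sum D_i$, consider the symmetric matrix $M_{il}=[D_i][D_l]c^{k-1}$.
Its row sums are zero. For $i\neq l$ we have $M_{il}\geq0$ by (\ref{pos}), with strict inequality if $D_i$ meets $D_l$. Thus
$$\sum_{i,l} M_{il}r_ir_l=-\sum_{i<l}M_{il}(r_i-r_l)^2 .$$
Since $X_0$ is connected, the kernel of $M$ consists of the constant vectors, and its image of the vectors with sum zero.

(1) After subtracting a multiple of $c^k$, we may assume that the section vanishes on $B^0$. Its germ at a critical value
is then an element of $H^{2k}(X_0,\C)=\bigoplus_iH^{2k}(D_i,\C)$ with sum zero. It is therefore the restriction of a class
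$\sum r_i[D_i]c^{k-1}$, and this class vanishes on all other fibres.

(2) Let $U$ be a small disc with coordinate $z$, centred at a critical value, and let $X_U=f^{-1}(U)$. By the Wang sequence,
an invariant element of $\VV^1$ comes from a class $x\in H^1(X_U\setminus X_0,\R)$. We have the exact sequence
$$H^1(X_U,\R)\ra H^1(X_U\setminus X_0,\R)\ra\bigoplus_i\R\,[D_i]\ra H^2(X_U,\R).$$
So the residues $r_i$ of $x$ satisfy $\sum r_i[D_i]=0$, whence $Mr=0$ and the $r_i$ are all equal. After subtracting a multiple of
$f^*d\arg z$, which vanishes on the fibres, $x$ extends to $X_U$.
\QED

\section{K\"ahler classes on Hermitian-symplectic fibrations}

We start with the equation announced in the introduction.

\begin{prop}\label{key}
Consider a smooth family of compact K\"ahler manifolds of dimension $k$ over a disc with coordinate $z$.
Let $u=\eta+\la+\bar\eta$ be a flat real section of the second cohomology, and assume that $\la$ is a K\"ahler class
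on every fibre. Set $v=\la^k$. Then $\log v$ is superharmonic. If it is harmonic, then $\la$ and $\eta$ are flat.
\end{prop}

\Proof
For $k=1$ we have $\la=u$, so let $k\geq2$. Subscripts denote derivatives for the Gauss--Manin connection.
The Hodge filtration is holomorphic and satisfies Griffiths transversality. Hence $\partial/\partial z$ sends sections of
$H^{p,q}=F^p\cap\bar F^q$ to sections of $F^{p-1}\cap\bar F^q=H^{p,q}\oplus H^{p-1,q+1}$.
The equation $u_z=0$ therefore splits as
\begin{equation}\label{split}
\la_z=\xi+\zeta,\qquad \eta_z=-\xi,\qquad(\bar\eta)_z=-\zeta,
\end{equation}
with $\xi\in H^{1,1}$ and $\zeta\in H^{0,2}$. The conjugate of the last equation is $\eta_{\bar z}=-\bar\zeta$.
Since the connection is flat, we obtain
$$\la_{z\bar z}=-\eta_{\bar zz}-(\bar\eta)_{z\bar z}=2\,\mathrm{Re}\,(\bar\zeta)_z .$$

For reasons of type, $\la^{k-1}\bar\zeta=0$ and $\la^{k-2}\xi\bar\zeta=0$. Differentiating the first identity with respect to $z$ gives
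$$\la^{k-1}(\bar\zeta)_z=-(k-1)\la^{k-2}\zeta\bar\zeta .$$
It follows that $v_z=k\la^{k-1}\xi$ and
\begin{align*}
v_{z\bar z}&=k\la^{k-1}\la_{z\bar z}+k(k-1)\la^{k-2}(\xi\bar\xi+\zeta\bar\zeta)\\
&=k(k-1)\la^{k-2}(\xi\bar\xi-\zeta\bar\zeta).
\end{align*}

Write $\xi=t\la+\xi_0$, with $t\in\C$ and $\la^{k-1}\xi_0=0$. Then $v_z=ktv$, and
\begin{equation}\label{main}
(\log v)_{z\bar z}=-k|t|^2+\frac{k(k-1)}{v}\big(\la^{k-2}\xi_0\bar\xi_0-\la^{k-2}\zeta\bar\zeta\big).
\end{equation}
By the Hodge--Riemann bilinear relations, $\la^{k-2}\xi_0\bar\xi_0<0$ unless $\xi_0=0$, and $\la^{k-2}\zeta\bar\zeta>0$ unless
$\zeta=0$. So (\ref{main}) is nonpositive, and it vanishes only where $\xi=\zeta=0$. If this holds everywhere, then
(\ref{split}) and its conjugate show that $\la$ and $\eta$ are flat.
\QED

For the rest of the section $X$ is Hermitian-symplectic and $c=[\Om]$. Given a fibration with K\"ahler fibres over $B^0$,
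we denote by $u=\eta+\la+\bar\eta$ the restriction of $c$ to these fibres.

\begin{cor}\label{flat}
Let $f:X\ra B$ be a submersive or a semistable fibration, with $k\geq1$ and with K\"ahler fibres over $B^0$.
Then $\la$ and $\eta$ are flat on $B^0$. In particular $\la$ polarizes the variation of Hodge structure $\VV^1=R^1f_*\R|_{B^0}$.
\end{cor}

\Proof
By Lemma \ref{herm} (1) and Proposition \ref{key}, the function $-\log v$ is plurisubharmonic on $B^0$.
If $f$ is a submersion, it is constant by the maximum principle.

In the semistable case, every singular fibre contains a point where $f$ is a submersion. So the volumes
$\int_{X_b}\om^k$, $b\in B^0$, have a positive lower bound, and by Lemma \ref{herm} (2) the function $-\log v$ is bounded above.
It then extends to a subharmonic function on the compact curve $B$, and is again constant.

In both cases we conclude by applying Proposition \ref{key} to discs in $B^0$. The polarization is $(x,y)\mapsto xy\la^{k-1}$.
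\QED

We can now prove Theorem A. Once $\la$ is known to be flat, what remains is essentially the criterion of Blanchard and Li
(\cite{bla}, \cite{li}), combined with the Lefschetz argument of Deligne \cite{del}. We give the details, since the singular case
follows the same pattern.

\medskip
\noindent{\it Proof of Theorem A.}
We may assume $k\geq1$. All fibres are K\"ahler by Proposition \ref{limit}, and $\la\in H^0(B,R^2f_*\R)$ by Corollary \ref{flat}.

Consider the Leray spectral sequence with real coefficients. Its differentials commute with multiplication by $c$.
The map $f^*$ is injective, because $f_*(c^kf^*x)=u^kx$ and $u^k>0$. Hence all differentials into the bottom row vanish.
The section $u^{k-1}\la$ of $R^{2k}f_*\R$ is a constant multiple of $u^k$, so
$$u^{k-1}d_2\la=d_2(u^{k-1}\la)=0 .$$
By Lemma \ref{herm} (4), $d_2\la=0$. Therefore $\la$ is the restriction of a class $c'\in H^2(X,\R)$.

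We now correct $c'$, using the Leray filtration of $H^2(X,\hol_X)$. The image of $c'$ in $H^0(B,R^2f_*\hol_X)$ is zero, since this
sheaf is the bundle with fibres $H^{0,2}(X_b)$. The next graded piece is contained in $H^1(B,R^1f_*\hol_X)$. By (\ref{onto}),
the component of $c'$ in it is the image of an element of $H^1(B,R^1f_*\R)$. This element comes from a real class on $X$ which
vanishes on the fibres, and we subtract that class from $c'$.

The image of $c'$ now comes from $H^2(B,\hol_B)$. Since $B$ is K\"ahler, $H^2(B,\R)$ maps onto this group, and a last correction by a class
from $B$ makes the image of $c'$ in $H^2(X,\hol_X)$ zero. The restriction of $c'$ to the fibres is still $\la$, so Lemma \ref{patch} applies.
\QED

\begin{oss}
{\em The identity $\partial\bar\partial\om=0$ alone would not suffice. A primary Kodaira surface has a metric satisfying it, and is a
principal elliptic bundle over an elliptic curve, but it is not K\"ahler.}
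\end{oss}

We turn to singular fibres. The invariant cycle theorems in their usual form assume that $X$ is K\"ahler, so we cannot appeal to them.
We extend the holomorphic part directly, by means of a bound on its $L^2$ norm.

\begin{prop}\label{extend}
Let $f:X\ra B$ be semistable, with $k\geq1$ and with all components of all fibres K\"ahler. Then there is a class $e\in H^2(X,\C)$
which restricts to $\eta$ on the smooth fibres, and to a class of type $(2,0)$ on every component of every singular fibre.
\end{prop}

\Proof
For $k=1$ take $e=0$. Let $k\geq2$.

{\it Step 1: the holomorphic part has no poles.}
Let $U$ be a small disc with coordinate $z$, centred at a critical value, and let $X_0=\bigcup D_i$.
By Corollary \ref{flat}, $\eta$ is flat, so it extends to a holomorphic section of $\sV^2$ on $U$. This section lies in the subbundle
$F^2$, since it does so for $z\neq0$. By Theorem \ref{steen} it is given by a section $s$ of $\sE^2$ on $X_U$.
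By (\ref{pos}), for $z\neq0$,
\begin{equation}\label{L2}
\int_{X_z}s\wedge\bar s\wedge\om^{k-2}\leq\eta\bar\eta\,u^{k-2}.
\end{equation}
The right hand side is independent of $z$, because $\eta$ and $u$ are flat.

Near a point lying on exactly two components, choose coordinates $(x,y,w_1,\dots,w_{k-1})$ with $f=xy$. Write
$$s=\frac{dx}{x}\wedge P+Q,$$
where $P$ and $Q$ are forms in the $dw_l$ with holomorphic coefficients. We claim that $P$ vanishes on $\{x=y=0\}$.

Otherwise we may assume that $|P|$ is bounded below on a polydisc of radius $\epsilon$. There $\om$ dominates a positive multiple of
$\om_w=\sum i\,dw_l\wedge d\bar w_l$. On $X_z$ we use the coordinates $(x,w)$, with $|z|/\epsilon<|x|<\epsilon$.
Up to a positive constant,
$$s\wedge\bar s\wedge\om_w^{k-2}=|P|^2\,\frac{i\,dx\wedge d\bar x}{|x|^2}\wedge\om_w^{k-1}.$$
So the integral in (\ref{L2}) is at least a positive constant times $\log(\epsilon^2/|z|)$, which is unbounded. This proves the claim.

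Consequently the restriction $s_i$ of $s$ to $D_i$ is holomorphic outside a subset of codimension two, hence everywhere.
In the coordinates above, the forms on the two components both restrict to $Q$ on their intersection. Thus $(s_i)$ is a section
of $\tilde\Om^2$. Its image in $\sE^2|_{X_0}$ is $s|_{X_0}$, as the two agree on a dense open set.

{\it Step 2: local extension.}
The forms $s_i$ are closed, since the $D_i$ are compact K\"ahler. Hence $(s_i)$ defines a class
$$e_0\in\mathbb H^2(X_0,\tilde\Om^\bullet)=H^2(X_0,\C)=H^2(X_U,\C),$$
with $e_0|_{D_i}=[s_i]$ of type $(2,0)$. The class $e_0$ determines a flat section of $\sV^2$ on $U$. Its value at the centre is the
image of $e_0$ under (\ref{maps}), that is, the class of $s|_{X_0}$. This is also the value of $\eta$ at the centre. Two flat sections
with the same value there coincide, so $e_0$ restricts to $\eta$ on the nearby fibres.

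The classes $e_0$, together with $\eta$ on $B^0$, therefore define a global section $\hat\eta$ of $R^2f_*\C$.

{\it Step 3: global extension.}
The only obstruction to lifting $\hat\eta$ to $H^2(X,\C)$ is $d_2\hat\eta\in H^2(B,R^1f_*\C)$. By Lemma \ref{zar} (1),
$$c^{k-1}d_2\hat\eta=d_2(c^{k-1}\hat\eta)=0 .$$
By Lemma \ref{herm} (4), the map $c^{k-1}:R^1f_*\C\ra R^{2k-1}f_*\C$ is an isomorphism on $B^0$. Its kernel and cokernel have
finite support, so it induces an isomorphism on $H^2(B,\cdot)$. Hence $d_2\hat\eta=0$.
\QED

\begin{teo}\label{semi}
Let $X$ be Hermitian-symplectic and let $f:X\ra B$ be a semistable fibration. If one smooth fibre is K\"ahler, then $X$ is K\"ahler.
\end{teo}

\Proof
We may assume $k\geq1$. By Proposition \ref{limit}, all components of all fibres are K\"ahler. Let $e$ be as in
Proposition \ref{extend}, and set
$$c'=c-e-\bar e\in H^2(X,\R).$$
This class satisfies condition (2) of Lemma \ref{patch}. Since $B$ is a curve, we have the exact sequence
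$$0\ra H^1(B,R^1f_*\hol_X)\ra H^2(X,\hol_X)\ra H^0(B,R^2f_*\hol_X)\ra0 .$$
On the smooth fibres $c'$ restricts to $\la$. So the section of $R^2f_*\hol_X$ defined by $c'$ vanishes on $B^0$, and hence everywhere,
because this sheaf is locally free by Theorem \ref{steen}. Thus the image of $c'$ in $H^2(X,\hol_X)$ lies in $H^1(B,R^1f_*\hol_X)$.

Consider the maps
$$H^1(B,R^1f_*\R)\ra H^1(B,j_*\VV^1)\ra H^1(B,\sV^1/F^1)=H^1(B,R^1f_*\hol_X).$$
The first is onto, because $R^1f_*\R\ra j_*\VV^1$ is onto by Lemma \ref{zar} (2) and its kernel has finite support.
The second is onto by (\ref{onto}), since $\VV^1$ is polarized by Corollary \ref{flat}.
Finally, as $B$ is a curve, every element of $H^1(B,R^1f_*\R)$ comes from a class in $H^2(X,\R)$ which vanishes on all fibres.

Hence there is a real class $c''$, vanishing on all fibres, with the same image in $H^2(X,\hol_X)$ as $c'$.
The class $c'-c''$ satisfies both conditions of Lemma \ref{patch}.
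\QED

The main result follows by induction on the dimension of the base.

\medskip
{\bf Theorem B.} {\em Let $X$ be Hermitian-symplectic, and let $f:X\ra B$ be a fibration over a projective manifold.
If the fibre over one regular value is K\"ahler, then $X$ is K\"ahler.}
\medskip

\Proof
All fibres over $B^0$ are K\"ahler: this is trivial if $k=0$, and otherwise it is Proposition \ref{limit}.
There is nothing to prove if $B$ is a point.

Let $B$ be a curve, and let $X'\ra B'$ be a semistable reduction. The map $X'\ra X$ is projective and surjective, so $X'$ is
Hermitian-symplectic by Lemma \ref{proj}. The general fibre of $X'\ra B'$ is a fibre of $f$. Hence $X'$ is K\"ahler by
Theorem \ref{semi}, and $X$ is K\"ahler by (F4).

Let $\dim B\geq2$. Choose a general pencil of hyperplane sections of $B$, and let $B'\ra\PP^1$ be the fibration obtained by blowing up
its base locus. By Hironaka's theorem there is a composition of blow-ups $X'\ra X$, with smooth centres lying over the base locus,
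such that $f$ lifts to a fibration $X'\ra B'$. By Lemma \ref{proj}, $X'$ is Hermitian-symplectic.

For general $t\in\PP^1$, the fibre $X'_t$ of $X'\ra\PP^1$ is a Hermitian-symplectic manifold. It is fibred over the projective manifold $B'_t$,
of dimension $\dim B-1$, and the general fibre of $X'_t\ra B'_t$ is a fibre of $f$ over $B^0$. By induction $X'_t$ is K\"ahler.
The case of a curve, applied to $X'\ra\PP^1$, shows that $X'$ is K\"ahler, and we conclude by (F4).
\QED

We finally obtain the two consequences stated in the introduction.

\medskip
{\bf Theorem C.} {\em A Hermitian-symplectic manifold of dimension $n$ with $a(X)\geq n-2$ is K\"ahler.}
\medskip

{\bf Theorem D.} {\em If the conjecture is false, every counterexample of smallest dimension has algebraic dimension zero.}
\medskip

\Proof
Let $X$ be Hermitian-symplectic, of dimension $n$. Its algebraic reduction (\cite{uen}, \S3) can be represented by a fibration
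$X'\ra B$, where $X'\ra X$ is a composition of blow-ups with smooth centres and $B$ is a projective manifold of dimension $a(X)$.
By Lemma \ref{proj}, $X'$ and its general fibre $F$ are Hermitian-symplectic. By Theorem B and (F4), $X$ is K\"ahler as soon as $F$ is.

If $a(X)\geq n-2$, then $\dim F\leq2$, and $F$ is K\"ahler by \cite{lz}, \cite{st}. This proves Theorem C.

If $X$ is a counterexample of smallest dimension and $a(X)>0$, then $\dim F<n$. So $F$ is K\"ahler, and hence so is $X$, a contradiction.
This proves Theorem D.
\QED

\end{document}
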